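# Spectral triangles of Hill and Dirac operators without nondegeneracy assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djakov and Mityagin found the asymptotics of spectral gaps and Dirichlet deviations under nonvanishing, slow-variation and non-cancellation hypotheses. We prove corrected formulas that hold, with a relative error tending to zero, for every potential and every large index. The corrections cannot be omitted. We also obtain explicit formulas for Hill operators with complex trigonometric polynomial potentials. For $ae^{-2iRx}+be^{2iSx}$, $R\ne S$, this gives the asymptotics along all indices and settles the remaining cases of the antiperiodic basis problem.

## 1. Introduction

On $[0,\pi]$ we consider two operators with complex coefficients.

* **Hill:** $Ly=-y''+vy$, where $v=Q'$ and $Q\in L^2_{\rm loc}$ is $\pi$-periodic. As usual $y^{[1]}=y'-Qy$ and $Ly=-(y^{[1]})'-Qy'$. (Adding a constant to $v$ only shifts the spectra.) Put $\lambda^0=n^2$, $r=2n$, $e_\pm=e^{\pm inx}$.
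* **Dirac:** $Ly=(iy_1'+v_1y_2,\ -iy_2'+v_2y_1)$, where $v_1,v_2\in L^1$. Put $\lambda^0=n$, $r=1$, $e_-=(e^{-inx},0)$, $e_+=(0,e^{inx})$.

For large $|n|$ there are, near $\lambda^0$, two periodic ($n$ even) or antiperiodic ($n$ odd) eigenvalues $\lambda_n^\pm$ and one Dirichlet eigenvalue $\mu_n$. Write
$$\gamma_n=\lambda_n^+-\lambda_n^-,\qquad \tau_n=\tfrac12(\lambda_n^++\lambda_n^-),\qquad z^\pm=\lambda_n^\pm-\lambda^0,\qquad z^*=\tau_n-\lambda^0 .$$

For $\lambda=\lambda^0+z$, the Lyapunov–Schmidt reduction [3, 4] lifts $e_\pm$ to (anti)periodic functions $u_\pm$ such that $u_\pm-e_\pm\perp e_+,e_-$ and
$$(\lambda-L)u_\pm=(z-\alpha(z))e_\pm-\beta^\mp(z)e_\mp. \tag{1}$$
We suppress $n$ and put
$$\zeta=z-\alpha,\qquad p=\beta^+\beta^-,\qquad F=\zeta^2-p,\qquad \rho=|\beta^+(z^*)|+|\beta^-(z^*)|.$$
The numbers $z^\pm$ are the zeros of $F$.

### Known results

The best general result is due to Djakov and Mityagin [8, Theorems 11 and 12]; see also their survey [9]. It covers the Hill operators above and Dirac operators with $L^2$ potentials. It assumes, along a set of indices, that
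$$p(z^*)\neq0,\qquad \beta^\pm(z)=\beta^\pm(z^*)(1+o(1))\quad\text{for }|z-z^*|\le2\rho. \tag{H}$$
With $\beta^\pm$ evaluated at $z^*$, and $\vartheta=1$ (Hill) or $\vartheta=i$ (Dirac), the conclusions are
$$\gamma_n\sim2\sqrt{\beta^+}\sqrt{\beta^-}, \tag{2}$$
$$\mu_n-\lambda_n^\pm\sim-\tfrac12\big(\vartheta\sqrt{\beta^+}\pm\vartheta^{-1}\sqrt{\beta^-}\big)^2,\qquad \mu_n-\tau_n\sim-\tfrac12(\vartheta^2\beta^++\vartheta^{-2}\beta^-). \tag{3}$$
Each formula in (3) also requires that its two terms do not asymptotically cancel.

Anahtarcı [1] recently treated this cancellation for $v=ae^{-2ix}+be^{2ix}$ with $|a|=|b|$, and showed that (3) can then fail. For Sobolev potentials there are formulas with additive remainders of power size [12]; these do not resolve smaller triangles.

For real trigonometric polynomials, Grigis [11] found the generic gap asymptotics by the complex WKB method. For the Mathieu gap there is a finer expansion [2], which we do not improve. For $ae^{-2iRx}+be^{2iSx}$ with $R\neq S$, asymptotics were known when $\operatorname{lcm}(R,S)\mid n$, and when $R=1$, $S\ge3$, $S\mid n+1$ [6, 8]. The periodic root functions of these potentials contain no basis. The same was known for the antiperiodic ones when $R,S$ are both odd, or $R=1$ and $S\geq3$ [6]. Further cases led to the open combinatorial questions of [7].

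### Results for arbitrary potentials

Define functions $Y_\pm(x)$ by $y=Y_+e_++Y_-e_-$, together with $y^{[1]}=in(Y_+e_+-Y_-e_-)$ in the Hill case. We allow $\mu_n$ to be the eigenvalue near $\lambda^0$ for any boundary condition
$$\vartheta Y_++\vartheta^{-1}Y_-=0\quad\text{at }x=0\text{ and }x=\pi, \tag{4}$$
where $\vartheta=\vartheta_n$ stays in a compact subset of $\mathbb C\setminus\{0\}$.

For Hill operators, $\vartheta=1$ is the Dirichlet condition, and $\vartheta^2=(h-in)/(h+in)$ is the Neumann or Robin condition $y^{[1]}=hy$. For Dirac operators, (4) reads $y_1=-\vartheta^2y_2$, and $\vartheta=i$ is the Dirichlet condition. Put
$$\ell(y)=\vartheta Y_+(0)+\vartheta^{-1}Y_-(0),\qquad \ell_\pm(z)=\ell(u_\pm),$$
$$\varepsilon_n=\frac1{|n|}+\max_{\phi,\pm}\ \sup_{0\le x\le\pi}\Big|\int_0^x\phi(t)e^{\pm2int}dt\Big|,$$
where $\phi=Q$ (Hill) or $\phi\in\{v_1,v_2\}$ (Dirac). By the Riemann–Lebesgue lemma $\varepsilon_n\to0$. For Hill operators with $v\in L^1$, $\varepsilon_n=O(1/n)$.

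**Theorem 1.** *For every potential and all large $|n|$, we have $\ell_\pm=\vartheta^{\pm1}+O(\varepsilon_n)$ and the following hold.*

*(a) With all functions evaluated at $z^*$,*
$$\gamma_n^2=\big(4(1-\alpha')^2p-(p')^2\big)(1+O(\varepsilon_n)).$$

*(b) Let $\lambda^0+z$ be either of $\lambda_n^\pm$. Choose $s_\pm$ with $s_\pm^2=\beta^\pm(z)$ and $s_+s_-=\zeta(z)$. Then*
$$\mu_n-(\lambda^0+z)=-\tfrac12\big(\ell_+(z)s_++\ell_-(z)s_-\big)^2(1+O(\varepsilon_n)).$$

*(c) With all functions evaluated at $z^*$,*
$$\mu_n-\tau_n=-\frac12\Big(\ell_+^2\beta^++\ell_-^2\beta^-+\frac{\ell_+\ell_-p'}{1-\alpha'}\Big)(1+O(\varepsilon_n))+O(\varepsilon_n|\gamma_n|^2/r).$$

In (a) and (b) the error is purely relative, so the two sides vanish together. The key is an exact scalar equation for $\mu_n$, given in Lemma 7.

**Corollary 2.** *Evaluate $\beta^\pm,p,p'$ at $z^*$. For every potential, with suitable square roots,*
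$$\gamma_n=2\sqrt{\beta^+}\sqrt{\beta^-}+O(\varepsilon_n\rho),\qquad \mu_n-\lambda_n^\pm=-\tfrac12\big(\vartheta\sqrt{\beta^+}\pm\vartheta^{-1}\sqrt{\beta^-}\big)^2+O(\varepsilon_n\rho).$$
*If $|\vartheta|=1$, then*
$$|\mu_n-\lambda_n^+|+|\mu_n-\lambda_n^-|=\rho\,(1+O(\varepsilon_n)). \tag{5}$$
*Along indices with $p\ne0$, formula (2) holds if and only if $(p')^2=o(p)$. This condition follows from (H). It fails for some real-analytic potential with $p\neq0$ for all large $n$.*

Thus, in the absence of cancellation, (3) holds without (H). Formula (5) turns the bounds $\rho/144\le|\gamma_n|+|\mu_n-\lambda_n^+|\le58\rho$ of [8, Proposition 5] into an asymptotic equality.

The next result extends the correction terms found in [1] to all $L^2$ potentials.

**Corollary 3.** *Consider the Hill operator with $\vartheta=1$ and $v=\sum_{k\neq0}c_ke^{2ikx}\in L^2$. Put $H=\sum c_k/k$ and evaluate $\beta^\pm$ at $z^*$. Then*
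$$\mu_n-\tau_n=-\tfrac12(\beta^++\beta^-)(1+O(1/n))+\frac H{4n}(\beta^+-\beta^-)+o(\rho/n).$$
*Along indices with $\beta^+/\beta^-\to1$, the eigenvalue $\lambda\in\{\lambda_n^\pm\}$ nearer to $\mu_n$ satisfies*
$$\mu_n-\lambda=-\frac{\beta^+}8\Big(\log\frac{\beta^+}{\beta^-}-\frac Hn+o(1/n)\Big)^2(1+o(1)).$$

### Results for trigonometric polynomials

Now let $L$ be the Hill operator, let $\vartheta=1$, and let
$$v=\sum_{k=-R}^Sc_ke^{2ikx},\qquad R,S\ge1,\quad c_{-R}c_S\neq0,\quad c_0=0 .$$
Fix a value of $\log c_S$ and put $\omega=e^{-2\pi i/S}$. Let $a_m$ be the constant term of the Laurent expansion of $(\sum c_kW^k)^{m/S}$ at $W=\infty$. We write $\mathrm B$ for Euler's beta function, and $A\simeq A'$ for $A=A'(1+O(n^{-1}\log n))$.

For each integer $N\ge2$, Section 4 defines explicit action integrals $I_j^+$, $0\le j<S$. Let $I_j^-$, $0\le j<R$, be those of $v(-x)$. Put
$$\Sigma^\pm=\frac{2n}\pi\sum_je^{-I_j^\pm},\qquad E^\pm=\frac{2n}\pi\sum_j\big|e^{-I_j^\pm}\big|.$$

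**Theorem 4.** *With suitable square roots,*
$$\begin{aligned}
\gamma_n^2&=4\Sigma^+\Sigma^-(1+O(n^{-2}))+O(n^{1-N}E^+E^-),\\
\mu_n-\tau_n&=-\tfrac12(\Sigma^++\Sigma^-)(1+O(n^{-2}))+O(n^{1-N}(E^++E^-)),\\
\mu_n-\lambda_n^\pm&=-\tfrac12\big(\sqrt{\Sigma^+}\pm\sqrt{\Sigma^-}\big)^2(1+O(n^{-2}))+O(n^{1-N}(E^++E^-)).
\end{aligned}$$
*Moreover,*
$$e^{-I_j^+}\simeq\omega^{jn}c_S^{n/S}\Big(\frac e{2n}\Big)^{2n/S}\exp\Big(\sum_{m=1}^{S-1}\frac{a_m\omega^{jm}}{2m}\,\mathrm B\big(1-\tfrac mS,\tfrac12\big)\,n^{1-2m/S}\Big). \tag{6}$$

Since $N$ is arbitrary, the theorem remains effective when the sums cancel to high order. This happens for two-term potentials.

Let $v=ae^{-2iRx}+be^{2iSx}$ with $ab\ne0$ and coprime $R\ne S$. Define $\nu\in\{0,\dots,S-1\}$ by $S\mid n+\nu R$, and put
$$T^+=\frac{2nS}\pi\Big(\frac e{2n}\Big)^{2n/S}\frac{a^\nu b^{(n+\nu R)/S}}{\nu!}\Big(\frac{\mathrm B(-R/S,1/2)}{2S\,n^{1+2R/S}}\Big)^{\nu}.$$
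The last factor is $1$ if $\nu=0$. Define $T^-$ by interchanging $(a,R)$ and $(b,S)$.

**Theorem 5.** *If $n$ is even or $2\notin\{R,S\}$, then*
$$\gamma_n^2\simeq4T^+T^-,\qquad \mu_n-\lambda_n^\pm\simeq-\tfrac12(T^++T^-).$$
*If $S=2$ and $n$ is odd, then*
$$\gamma_n^2\simeq-b^n\Big(\frac e{2n}\Big)^{2n}(T^-)^2,\qquad\mu_n-\lambda_n^\pm\simeq-\tfrac12T^- .$$
*The case $R=2$, $n$ odd, is symmetric.*

Non-coprime exponents reduce to this case by rescaling; see Section 6.

**Corollary 6.** *(a) Let $v=ae^{-2iRx}+be^{2iSx}$ with $ab\neq0$ and arbitrary $R\ne S$. The antiperiodic root functions contain a basis of $L^2$ if and only if $R$ and $S$ are both even.*

*(b) Let $v$ be as in Theorem 4, with $(R,|c_{-R}|)\ne(S,|c_S|)$. Suppose that $S$ is odd, or that $S\ge4$ and $c_{S-1}\ne0$. Suppose the same for $v(-x)$. Then neither the periodic nor the antiperiodic root functions contain a basis.*

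## 2. An exact equation for $\mu_n$

Write $\varepsilon=\varepsilon_n$ and $w=z/r$. All estimates in this section are uniform for $|w|\le1/2$.

**Lemma 7.** *For large $|n|$, the objects $u_\pm,\alpha,\beta^\pm$ in (1) exist, are unique, and are holomorphic in $z$. They satisfy*
$$\alpha,\beta^\pm=O(r\varepsilon),\qquad \ell_\pm=\vartheta^{\pm1}+O(\varepsilon).$$
*There is a holomorphic function*
$$g=\frac\pi r\Big(\cot\frac{\pi w}2-\frac2{\pi w}\Big)+O(\varepsilon/r) \tag{7}$$
*such that $\lambda^0+z$ is an eigenvalue for (4) if and only if*
$$D(z):=2\ell_+\ell_-\zeta+\ell_+^2\beta^++\ell_-^2\beta^-+gF=0. \tag{8}$$
*It is an (anti)periodic eigenvalue if and only if $F(z)=0$. There are exactly two of the latter in the disc, counted with algebraic multiplicity.*

By uniqueness, $\alpha$ and $\beta^\pm$ are the functionals of [3, 4, 8] whenever those are defined.

*Proof.* We enlarge the usual reduction by allowing a jump at the endpoints. Let $\mathcal X$ be the space of all $y$, with no boundary condition, such that
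$$(\lambda-L)y=r(f_+e_++f_-e_-)$$
for some constants $f_\pm$.

**Step 1: comparison with a model.** Direct substitution gives
$$Y_\pm'=\pm i(wY_\pm-f_\pm)+\mathcal E_\pm. \tag{9}$$
In the Dirac case, $\mathcal E_+=-iv_2e^{-2inx}Y_-$ and $\mathcal E_-=iv_1e^{2inx}Y_+$. In the Hill case,
$$\mathcal E_\pm=e^{\mp2inx}\big(QY_\mp\pm i(wY_\mp-f_\mp)\big)\pm\frac{iQ^2}{2n}\big(Y_\pm+e^{\mp2inx}Y_\mp\big).$$
So $X=(Y_+,Y_-,f_+,f_-)$ solves $X'=(A_0+A_1(x))X$, where $A_0$ is the constant matrix of the *model* $\mathcal E_\pm=0$. We have $\|A_1\|_{L^1}=O(1)$ and $G(x):=\int_0^xA_1=O(\varepsilon)$.

The substitution $X=(I+G)\tilde X$ gives
$$\tilde X'=(I+G)^{-1}\big(A_0(I+G)+A_1G\big)\tilde X .$$
This coefficient differs from $A_0$ by $O(\varepsilon)$ in $L^1$. By Gronwall's inequality, the fundamental matrix for $X$ is $e^{xA_0}+O(\varepsilon)$. (For estimates of this kind see [14].)

In particular, the characteristic determinant of the (anti)periodic problem is $2-2\cos\pi w+O(\varepsilon)$. By Rouché's theorem it has two zeros in the disc.

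**Step 2: coordinates on $\mathcal X$.** Use the bilinear form
$$(y,\tilde y)=\frac1\pi\int_0^\pi y\tilde y\quad\text{(Hill)},\qquad (y,\tilde y)=\frac1\pi\int_0^\pi(y_1\tilde y_2+y_2\tilde y_1)\quad\text{(Dirac)}.$$
Then $\hat y_\pm=(y,e_\mp)$ is the Fourier coefficient of $y$ at $e_\pm$. Put $J_\pm=Y_\pm(\pi)-Y_\pm(0)$. The (anti)periodic condition is $J=0$.

In the model, let $\hat y_\pm$ denote the mean of $Y_\pm$. Given $(\hat y,J)$, the model has the unique solution
$$f_\pm=w\hat y_\pm\mp\frac{J_\pm}{i\pi},\qquad Y_\pm=\hat y_\pm+J_\pm\Big(\frac{e^{\pm iwx}}{e^{\pm i\pi w}-1}\mp\frac1{i\pi w}\Big). \tag{10}$$
The singularity at $w=0$ is removable.

By Step 1, the true map $X(0)\mapsto(\hat y,J)$ differs from the model map by $O(\varepsilon)$. (In the Hill case $\hat y_\pm$ also contains the mean of $e^{\mp2inx}Y_\mp$, which is $O(\varepsilon)|X(0)|$.) Hence the true map is invertible. Its inverse is holomorphic in $z$ and is within $O(\varepsilon)$ of the one given by (10).

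Let $u_\pm\in\mathcal X$ have $J=0$, $\hat y_\pm=1$, $\hat y_\mp=0$. Let $u_0\in\mathcal X$ have
$$\hat y=0,\qquad (J_+,J_-)=\frac\pi{ir}(\vartheta^{-1},-\vartheta).$$
Put $g=-\ell(u_0)$. Then (10) gives (7) and the estimate for $\ell_\pm$.

**Step 3: symmetry.** In both cases Green's formula reads
$$(y,(\lambda-L)\tilde y)-((\lambda-L)y,\tilde y)=\frac{ir}\pi\big[Y_-\tilde Y_+-Y_+\tilde Y_-\big]_0^\pi .$$
For the pair $u_+,u_-$, it shows that the coefficient of $e_+$ in $(\lambda-L)u_+$ equals that of $e_-$ in $(\lambda-L)u_-$. This proves (1), and (10) gives $\alpha,\beta^\pm=O(r\varepsilon)$.

For the pairs $u_\pm,u_0$, it gives $(u_\pm,(\lambda-L)u_0)=\ell_\pm$. That is,
$$(\lambda-L)u_0=\ell_-e_++\ell_+e_- .$$

**Step 4: the eigenvalue equations.** Every (anti)periodic eigenfunction is a combination of $u_\pm$. By (1), one exists exactly when $F=0$.

An element of $\mathcal X$ satisfies (4) exactly when $\vartheta J_++\vartheta^{-1}J_-=0$ and $\ell(y)=0$. The first condition says that $y\in\operatorname{span}(u_+,u_-,u_0)$. On this span, the equations $(\lambda-L)y=0$ and $\ell(y)=0$ have the matrix
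$$\begin{pmatrix}-\beta^-&\zeta&\ell_+\\ \zeta&-\beta^+&\ell_-\\ \ell_+&\ell_-&-g\end{pmatrix}.$$
Its determinant is $D$. ∎

The next lemma concerns arbitrary holomorphic functions. We use it again in Section 4.

**Lemma 8.** *Let $\zeta,p,D$ be holomorphic near $|z|\le r/2$, with*
$$\zeta=z+O(r\varepsilon),\qquad p=O(r^2\varepsilon^2),\qquad D=2z\varphi(z/r)+O(r\varepsilon),$$
*where $\varphi$ is fixed, holomorphic and zero-free, and $\varphi(0)=1$. For small $\varepsilon$, the function $F=\zeta^2-p$ has two zeros $z^\pm$, and $D$ has one zero $z^D$. All three are $O(r\varepsilon)$. Put $\gamma=z^+-z^-$ and $z^*=(z^++z^-)/2$. Then*
$$z^D-z=-\tfrac12D(z)(1+O(\varepsilon))\qquad\text{for }z\in\{z^+,z^-,z^*\}, \tag{11}$$
*and at $z^*$,*
$$F=O(|\gamma|^2),\qquad 2\zeta\zeta'=p'+O(\varepsilon|\gamma|^2/r),\qquad 4(\zeta')^2p-(p')^2=\gamma^2(1+O(\varepsilon)). \tag{12}$$

*Proof.* Rouché's theorem counts the zeros, and the equations $F=0$ and $D=0$ give their size. On the boundary circle,
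$$\frac{D}{2(z-z^D)}=\varphi(z/r)+O(\varepsilon),\qquad U:=\frac F{(z-z^+)(z-z^-)}=1+O(\varepsilon).$$
By the maximum principle these estimates hold in the whole disc. The first gives (11).

Cauchy's estimate gives $U'(z^*)=O(\varepsilon/r)$ and $\zeta'(z^*)=1+O(\varepsilon)$. At $z^*$ we have $F=-\gamma^2U/4$ and $F'=-\gamma^2U'/4$. Now (12) follows from $\zeta(z^*),\gamma=O(r\varepsilon)$ and the identities
$$2\zeta\zeta'=p'+F',\qquad 4(\zeta')^2p-(p')^2=-4(\zeta')^2F+4\zeta\zeta'F'-(F')^2. \qquad ∎$$

## 3. Proofs of the general results

**Proof of Theorem 1.** By Lemma 7, Lemma 8 applies with $\varphi(w)=\frac{\pi w}2\cot\frac{\pi w}2$. The two zeros of $F$ and the two numbers $\lambda_n^\pm-\lambda^0$ form the same set, so they also agree with multiplicity.

Part (a) is the last formula of (12). At $z=z^\pm$ we have $F=0$, so $D=(\ell_+s_++\ell_-s_-)^2$, and (11) gives (b). For (c), use (11) at $z^*$, substitute (12) into (8), and note that $g(z^*)=O(\varepsilon/r)$ by (7). ∎

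**Proof of Corollary 2.** Cauchy's estimate gives $\alpha',(\beta^\pm)'=O(\varepsilon)$ at $z^*$. Hence $p'=O(\varepsilon\rho)$.

If $\Gamma^2=4(\zeta')^2p-(p')^2$, then one of the numbers $\Gamma\pm2\zeta'\sqrt p$ has modulus at most $|p'|$. So, by Theorem 1(a),
$$\gamma_n=2\sqrt p\,(1+O(\varepsilon))+O(|p'|)$$
for a suitable root. Theorem 1(c) gives
$$\mu_n-\tau_n=-\tfrac12(\vartheta^2\beta^++\vartheta^{-2}\beta^-)+O(\varepsilon\rho).$$
The first two assertions follow, and (5) is then the parallelogram law.

The criterion for (2) is immediate from Theorem 1(a). Under (H), Cauchy's estimate gives $p'=o(|p|/\rho)=o(|p|^{1/2})$.

For the counterexample we take a Darboux transform of the Gasymov potential $9e^{2ix}$. With $J_m$ denoting Bessel functions, let
$$v=9e^{2ix}-2\frac{d^2}{dx^2}\log J_0(\xi),\qquad\xi=3e^{ix}.$$
The only zeros of $J_0$ in $|\xi|\le3$ are $\pm\xi_0$, where $\xi_0=2.40\ldots$. So $v$ is real-analytic and $\pi$-periodic, with mean zero.

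For the potential $9e^{2ix}$, the eigenvalue equation is Bessel's equation of order $\sqrt\lambda$ in $\xi$. Its discriminant is $2\cos\pi\sqrt\lambda$. At $\lambda=n^2$ the only (anti)periodic solutions are the multiples of $J_n(\xi)$.

For $\lambda\ne0$, the Darboux map $y\mapsto y'-y\,\frac d{dx}\log J_0(\xi)$ is an isomorphism of solution spaces that commutes with translation by $\pi$. Hence for $v$ we have $\gamma_n=0$ and $z^*=0$. The eigenspace is spanned by
$$y=\xi\big(J_n'(\xi)-J_n(\xi)J_0'(\xi)/J_0(\xi)\big).$$

Recall that $J_n(\xi)=\frac{(\xi/2)^n}{n!}(1+O(1/n))$ locally uniformly. So $y=\frac{(\xi/2)^n}{n!}(n+O(1))$ on $|\xi|=3$, and $\hat y_+\ne0$ for large $n$. By residues, $\hat y_-$ is a nonzero multiple of $\xi_0^nJ_n(\xi_0)\neq0$.

By (1), $\zeta\hat y_\pm=\beta^\pm\hat y_\mp$ at $z=0$. If $\zeta(0)=0$, then $\beta^\pm(0)=0$, so both $u_+$ and $u_-$ would be eigenfunctions. This is impossible. Thus $p(z^*)=\zeta(0)^2\ne0$ while $\gamma_n=0$. ∎

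**Proof of Corollary 3.** For $j\in n+2\mathbb Z$, $j\ne\pm n$, let $Ke^{ijx}=(\lambda-j^2)^{-1}e^{ijx}$, and let $Ke_\pm=0$. By the Cauchy–Schwarz inequality, $\|K\|_{L^2\to L^\infty}=O(1/n)$ for $|z|\le n$. By (1), $u_\pm=e_\pm+Kvu_\pm$. Therefore
$$u_\pm=e_\pm+Kve_\pm+O(n^{-2}),\qquad\beta^\pm=c_{\pm n}+O(1/n).$$

For $z=O(1)$, which includes $z^\pm$ and $z^*$, we obtain $(\beta^\pm)'=O(n^{-2})$ and
$$\ell_\pm=1-\frac1{4n}\sum_{k\ne0,-n}c_{\pm k}\Big(\frac1k-\frac1{n+k}\Big)+O(n^{-2})=1\mp\frac H{4n}+o(1/n).$$
Here we used that the convolution of two $\ell^2$ sequences tends to zero. Theorem 1(c) now gives the first formula.

Suppose $\beta^+/\beta^-\to1$. Since $\gamma_n=O(\rho)$, passing from $z^*$ to $z^+$ or $z^-$ changes $\beta^\pm$ by factors $1+O(n^{-2})$. By Corollary 2, the nearer eigenvalue satisfies $\mu_n-\lambda=o(\rho)$. So $s_+/s_-\to-1$ in Theorem 1(b), and
$$\frac{\ell_+s_+}{\ell_-s_-}=-\exp\Big(\frac12\log\frac{\beta^+}{\beta^-}-\frac H{2n}+o(1/n)\Big).$$
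Substitution in Theorem 1(b) gives the second formula. ∎

## 4. Proof of Theorem 4

The use of complex turning points follows Grigis [11]. We compute the monodromy from Wronskians of recessive solutions, as in Sibuya [15], and use Olver's error analysis on progressive paths [13, Chapter 6].

Put $t=ix$, $V(t)=\sum c_ke^{2kt}$ and $q=\lambda-V$. The equation becomes $y''=qy$, with period $i\pi$. Estimates are uniform for $\lambda=n^2+z$, $|z|\le1$.

**Step 1: the WKB function.** There are universal polynomials $\pi_k$ such that
$$P=\sqrt q\,\Big(1+\sum_{k=1}^Nq^{-k}\pi_k(q'/q,\dots,q^{(2k)}/q)\Big)$$
satisfies
$$\mathcal R:=P^2+P^{1/2}(P^{-1/2})''-q=O(|q|^{-N})$$
wherever $|q|$ is large and the ratios $q^{(i)}/q$, $i\le2N+2$, are bounded. Indeed, $\pi_k$ is determined recursively by cancelling the coefficient of $q^{1-k}$ in $\mathcal R$. Each of its monomials contains $2k$ derivatives in total.

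The function $y^0=P^{-1/2}\exp(-\int P\,dt)$ solves $y''=(q+\mathcal R)y$.

In the strip
$$\mathcal S=\Big\{-1\le\operatorname{Re}t\le\frac1{2S}\log\frac{n^2}{4|c_S|}\Big\}$$
we have $|V|\le(\frac14+o(1))n^2$. There we take the principal root, so $P$ is holomorphic and periodic. Since $c_0=0$,
$$\Theta:=\int_0^{i\pi}P\,dt=i\pi n+\frac{i\pi z}{2n}+O(n^{-3}). \tag{13}$$
By Rouché's theorem there is a unique $\hat z$ with $\Theta(\hat z)=i\pi n$, and $\hat z=O(n^{-2})$.

**Step 2: paths and actions.** For large $\operatorname{Re}t$, use the coordinate $s$ given by $V=e^{Ss}$, with $s=2t+\frac1S\log c_S+o(1)$. Its inverse is
$$2t=s-\frac{\log c_S}S-\sum_{m\ge1}\frac{a_m}me^{-ms}, \tag{14}$$
convergent for $\operatorname{Re}s\ge s_0$. To identify the coefficients, note that the integral of $e^{ms}\,d(2t)$ over a period is $2\pi i\,a_m$.

In this section and the next, put $w=Ss-\log\lambda$ and write $t=t(w)$. For $\operatorname{Re}w\ge-2$,
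$$q=\lambda(1-e^w),\qquad \frac{dt}{dw}=\frac{1+o(1)}{2S},\qquad t(w+2\pi iS)=t(w)+i\pi .$$

For $j$ in a fixed finite range, let $\mathcal T_j$ be the tree formed by:

* the half-line $\operatorname{Im}w=(2j-1)\pi$, $\operatorname{Re}w\ge-2$;
* the two segments from $w=1+\pi+(2j-1)\pi i$ to $w=1+2\pi ij$ and to $w=1+2\pi i(j-1)$;
* the three segments in the $t$-plane from the end of the half-line to $0$ and $\pm i\pi$, which lie in $\mathcal S$.

Orient the tree away from infinity, and continue $P$ along it from $\mathcal S$. On the half-line, $\sqrt{1-e^w}>0$.

We claim that $\operatorname{Re}(P\,dt)<0$ on $\mathcal T_j$. On the half-line and in $\mathcal S$, this holds because $\arg dt=\pi+o(1)$. On the upper slanted segment, $\arg dw=3\pi/4$ and $\arg\sqrt{1-e^w}\in[0,\pi/2]$, ending at $\pi/2$. The lower segment is symmetric. This proves the claim.

Define
$$I_j=\int_{\mathcal T_j}P\,dt+\int_{\mathcal T_{j+1}}P\,dt, \tag{15}$$
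where both integrals run from $t=0$ to the common point $w=1+2\pi ij$. The actions in Theorem 4 are $I_j^+=I_j|_{z=\hat z}$.

**Step 3: Wronskians.** On $\mathcal T_j$ we have $|q|\ge c(n^2+|V|)$, and the ratios $q^{(i)}/q$ are bounded. The segments in $\mathcal S$ have length $O(\log n)$. Hence
$$\int_{\mathcal T_j}|\mathcal R/P|\,|dt|=O(n^{-2N}).$$

The function $y^0Z$ solves $y''=qy$ if
$$Z(t)=1+\frac12\int_\infty^t\Big(1-\exp\Big(2\int_{t'}^tP\Big)\Big)\frac{\mathcal R(t')}{P(t')}Z(t')\,dt' .$$
By the claim, the exponential has modulus at most $1$. Iteration gives $Z=1+O(n^{-2N})$ and $Z'=O(n^{-2N}|P|)$ on the tree.

Let $y_j$ be this solution, normalized by $y_j(0)=1$. It is holomorphic in $z$ and recessive along the half-line. By periodicity, $y_{j+S}(t+i\pi)$ is proportional to $y_j(t)$.

At $w=1+2\pi ij$, if $P$ is the value reached along $\mathcal T_j$, the value reached along $\mathcal T_{j+1}$ is $e^{-i\pi}P$. So at this point, up to factors $1+O(n^{-2N})$,
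$$y_jy_{j+1}=\frac{iP(0)}Pe^{-I_j},\qquad\frac{y_{j+1}'}{y_{j+1}}-\frac{y_j'}{y_j}=2P .$$
The Wronskian is constant, and therefore
$$y_{j+1}'(0)-y_j'(0)=2iP(0)e^{-I_j}(1+O(n^{-2N})). \tag{16}$$

**Step 4: proof of (6).** Replacing $P$ by $\sqrt q$ in (15) costs $O(n^{-1}\log n)$. Deform both paths to pass through the turning point $t_j=t(2\pi ij)$. The parts beyond $t_j$ cancel. What remains is, after integration by parts,
$$2\int_0^{t_j}\sqrt q\,dt=\int_0^{t_j}\frac{t\,V'(t)\,dt}{\sqrt{\lambda-V}} .$$

Take a bounded path from $0$ to the line $\operatorname{Re}s=s_0$; it contributes $O(1/n)$. Continue along
$$s=\frac{\log\lambda+2\pi ij+\log\xi}S,\qquad \xi_*\le\xi\le1,$$
where $\xi_*\asymp n^{-2}$ and $V=\lambda\xi$.

Now insert (14). The terms with $m\ge S$ sum to $O(1/|V|)$, so they contribute $O(n^{-1}\log n)$. For the other terms, extending the integral to $\xi=0$ costs $O(1/n)$. Since $\int_0^1(1-\xi)^{-1/2}\log\xi\,d\xi=4\log2-4$, we get
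$$I_j=\frac nS\Big(\log\frac{4n^2}{e^2}-\log c_S+2\pi ij\Big)-\sum_{m=1}^{S-1}\frac{a_m\omega^{jm}}{2m}\mathrm B\big(1-\tfrac mS,\tfrac12\big)n^{1-2m/S}+O\Big(\frac{\log n}n\Big).$$
This proves (6), uniformly for $|z|\le1$. In particular, $E^\pm$ decay faster than any power of $n$.

**Step 5: the monodromy.** Let $\tilde y_j,\tilde I_j$ be the objects constructed from $V(-t)$, whose WKB function is $P(-t)$. Put
$$f=y_S,\qquad h(t)=\tilde y_0(-t),\qquad (My)(t)=(-1)^ny(t+i\pi).$$
Then $f(0)=h(0)=1$ and $h'(0)-f'(0)=2P(0)(1+O(n^{-2N}))$.

Since $Mf$ is proportional to $y_0$, and $Mh$ to $\tilde y_R(-t)$, we can write
$$Mf=\kappa\big(f+\theta(h-f)\big),\qquad Mh=\tilde\kappa\big(h+\tilde\theta(f-h)\big).$$
Step 3 gives the following values, each term up to a factor $1+O(n^{-2N})$:
$$\kappa=e^{-(\Theta-i\pi n)},\qquad\tilde\kappa=e^{\Theta-i\pi n},\qquad\theta=-i\sum_{j=0}^{S-1}e^{-I_j},\qquad\tilde\theta=i\sum_{j=0}^{R-1}e^{-\tilde I_j}. \tag{17}$$
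The last two come from summing (16).

Let $(M_{ik})$ be the matrix of $M$ in the basis $f,h$. Define
$$\zeta=\frac n{\pi i}(M_{22}-M_{11}),\qquad b^+=\frac{2ni}\pi M_{21},\qquad b^-=\frac{2n}{\pi i}M_{12},\qquad p=b^+b^- .$$
From now on $\zeta$ and $p$ denote these functions. Since $\det M=1$,
$$\zeta^2-p=-\frac{n^2}{\pi^2}\big((\operatorname{tr}M)^2-4\big).$$
As $\operatorname{tr}M\to2$, the zeros of this function are $z^\pm$.

The Dirichlet condition is $(M(h-f))(0)=0$, that is, $\tilde\kappa=\kappa$. Equivalently,
$$D:=2\zeta+b^++b^-=0 .$$

By (13), (17) and Step 4, $\zeta=z+O(n^{-2})$ and $b^\pm=O(E^\pm)$ on $|z|\le1$. So Lemma 8 applies with $r=2$, $\varepsilon=n^{-2}$ and $\varphi=1$. Cauchy's estimate gives $(b^\pm)'=O(E^\pm)$ and $p'=O(E^+E^-)$ on $|z|\le1/2$.

At $\hat z$, (17) gives $\zeta=O(n^{1-2N})$ and $b^\pm=\Sigma^\pm+O(n^{-2N}E^\pm)$. Since $\zeta(z^\pm)^2=O(E^+E^-)$, it follows that $z^\pm-\hat z=O(n^{1-2N})$. Hence
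$$b^\pm(z)=\Sigma^\pm+O(n^{1-2N}E^\pm)\qquad\text{for }z\in\{z^+,z^-,z^*\}. \tag{18}$$

Now (12) gives the formula for $\gamma_n^2$, and also $\zeta(z^*)=O(E^+E^-)$. Then (11) gives the formula for $\mu_n-\tau_n$.

Finally,
$$\zeta(z^\pm)^2=\Sigma^+\Sigma^-+O(n^{1-2N}E^+E^-),\qquad \zeta(z^+)+\zeta(z^-)=2\zeta(z^*)+O(|\gamma_n|^2)=O(E^+E^-).$$
So for suitable roots, $\zeta(z^\pm)=\pm\sqrt{\Sigma^+}\sqrt{\Sigma^-}+O(n^{1-N}(E^++E^-))$. Formulas (11) and (18) give the result for $\mu_n-\lambda_n^\pm$. ∎

## 5. Proof of Theorem 5

Take $N=3(R+S)+2$ and put $\delta=R/S$.

**Step 1: the structure of the actions.** Take $z=\hat z$. By the binomial series, $a_m=0$ unless $R+S$ divides $m$, and $a_{R+S}=(1+\delta)ab^\delta$. Put
$$\eta_j=\omega^{Rj}\lambda^{-1-\delta},\qquad u=w-2\pi ij .$$
By (14),
$$\frac{dt}{du}=\frac1{2S}\Big(1+\sum_{k\ge1}a_{k(R+S)}\,\eta_j^k\,e^{-k(1+\delta)u}\Big),\qquad q=\lambda(1-e^u).$$
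Consequently
$$P\,dt=\sum_{k=0}^N\lambda^{1/2-k}\phi_k(u,\eta_j)\,du,$$
where the $\phi_k$ are independent of $j$ and $\lambda$, and are holomorphic in the second variable near $0$.

In $I_j-I_{j-1}$, the segments in $\mathcal S$ can be replaced by a segment of the line $\operatorname{Re}w=-2$. The result is an integral over a fixed compact chain in the $u$-plane. Therefore
$$I_j-I_{j-1}=\sqrt\lambda\sum_{k\ge0}\psi_k\eta_j^k,\qquad|\psi_k|\le C^{k+1},$$
with $\psi_k=\psi_k(\lambda)$ independent of $j$.

Since $R$ and $S$ are coprime, $\eta_j^k$ is independent of $j$ exactly when $S\mid k$. Summing over $j$ gives
$$I_j=C_n+jA_n-\sum_{S\nmid k}d_k\eta_j^k,\qquad d_k=-\frac{\sqrt\lambda\,\psi_k}{1-\omega^{-Rk}} .$$
By periodicity, $I_S-I_0=2\Theta=2\pi in$, so $A_n=2\pi in/S$. We obtain the exact formula
$$e^{-I_j}=e^{-C_n}\omega^{jn}\exp\Big(\sum_{S\nmid k}d_k\eta_j^k\Big). \tag{19}$$
The sum in the exponent is $O(n\eta_0)=O(n^{-1-2\delta})$. So (6) gives $e^{-C_n}\simeq b^{n/S}(e/2n)^{2n/S}$.

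**Step 2: summing the actions.** Suppose first that $S\ge3$. As in Step 4 of Section 4, the contribution of $\sqrt q$ to $I_j-I_{j-1}$ is $2\int_{t_{j-1}}^{t_j}\sqrt q\,dt$. Integrating the binomial series termwise along a path in $\operatorname{Re}u\le0$, we find
$$\psi_1=\frac{a_{R+S}}S\int_{-2\pi i}^0\sqrt{1-e^u}\,e^{-(1+\delta)u}du+O(n^{-2})=\frac{a_{R+S}}S(1-\omega^{-R})\,\mathrm B(-1-\delta,\tfrac32)+O(n^{-2}).$$
Hence
$$d_1=\frac n{2S}\,ab^\delta\,\mathrm B(-\delta,\tfrac12)+O(1/n).$$
This value of the beta function is finite and nonzero, because $2\delta\notin\mathbb Z$.

For any $S$, write $\exp(\sum d_k\eta^k)=\sum G_k\eta^k$. Since $|d_k|\le nC^k$, we have $|G_k|\le(C'n)^k$. For fixed $k\geq1$, $G_k=d_1^k/k!+O(n^{k-1})$.

Summing (19) over $j$ keeps only the $k$ with $S\mid n+kR$:
$$\sum_{j=0}^{S-1}e^{-I_j}=Se^{-C_n}\big(G_\nu\eta_0^\nu+O(|n\eta_0|^{\nu+S})\big).$$
Thus, if $S\ge3$ or $\nu=0$,
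$$\Sigma^+\simeq T^+,\qquad|\Sigma^+|\ge c\,n^{-S-2R}E^+ . \tag{20}$$
This covers every case except $S=2$ with $n$ odd. The symmetric statement holds for $\Sigma^-$.

Since $R\ne S$, one of $T^\pm$ is smaller than the other by a factor that decays faster than any power of $n$. Theorem 4 now gives the first part of Theorem 5.

**Step 3: the case $S=2$, $n$ odd.** In the variable $W=e^{2t}$, the equation is
$$y_{WW}+W^{-1}y_W+\tfrac14\big(b-\lambda W^{-2}+aW^{-R-2}\big)y=0 .$$
Infinity is an irregular singular point of rank one. By the standard theory [13, Chapter 7, §2], for fixed $\lambda$ a multiple $\check y_j$ of $y_j$ satisfies
$$\check y_j\sim e^{-t}\exp\big((-1)^{j+1}\tfrac i2\sqrt b\,e^{2t}\big).$$
This holds, and may be differentiated, in a $W$-sector of opening $2\pi$ centred on the recessive direction. Consecutive sectors overlap.

Computing at infinity, the Wronskians of $(\check y_0,\check y_1)$ and of $(\check y_2,\check y_1)$ are equal. So $\check y_0-\check y_2\in\mathbb Cy_1$. Because $n$ is odd, $M\check y_2=\check y_0$. Hence $Mf-f\in\mathbb Cy_1$.

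By (16), $y_1$ is proportional to $f+\chi h$ with $\chi\simeq-ie^{-I_1}$. Therefore $M_{21}=\chi(M_{11}-1)$, and
$$\det(M-I)=(M_{11}-1)(M_{22}-1-\chi M_{12}).$$

By (13) and (17), both $\frac{2n}{\pi i}(1-M_{11})$ and $\frac{2n}{\pi i}(M_{22}-1)$ equal $z+O(1/n)$ on $|z|\le1$. So each factor has exactly one zero. Call these $z_1$ and $z_2$; they are $z^\pm$ in some order.

At $z_1$ we have $M_{21}=0$, and $\det M=1$ forces $M_{22}=1$. At $z_2$ we have $\frac{2n}{\pi i}(M_{22}-1)=\chi b^-$. Hence
$$z_2-z_1=(\chi b^-)(z_2)\,(1+O(1/n)).$$
Since $R$ is odd, (18) and the analogue of (20) give $b^-(z^\pm)\simeq T^-$. By (6), $\chi^2\simeq-b^n(e/2n)^{2n}$. This proves the gap formula.

At $z_1$ we also have $\zeta=b^+=0$, so $D(z_1)=b^-(z_1)$. Now (11) and $\gamma_n=O(|T^-|/n)$ give the deviation formula. ∎

## 6. Proof of Corollary 6

We use the following criterion of Gesztesy–Tkachenko [10] and Djakov–Mityagin [5]. The periodic (antiperiodic) root functions contain a basis, equivalently a Riesz basis, if and only if $|\mu_n-\lambda_n^+|/|\gamma_n|$ is bounded over the large even (odd) $n$ with $\gamma_n\ne0$.

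**(a)** Let $d=\gcd(R,S)$. Write $v(x)=d^2\tilde v(dx)$, where $\tilde v$ has coprime exponents. The eigenvalues $\lambda_{dn}^\pm,\mu_{dn}$ of $v$ are $d^2$ times the eigenvalues $\lambda_n^\pm,\mu_n$ of $\tilde v$. By Theorem 5, $\gamma_{dn}\ne0$ for large $n$, and the ratio in the criterion tends to infinity along these indices. If $d$ is odd, infinitely many of them are odd, so there is no basis.

If $d\nmid n$ and $n$ is large, the monodromy over $\pi/d$ at $\lambda_n^+$ has eigenvalues near $e^{\pm i\pi n/d}$. These are distinct, so it is diagonalizable. The monodromy over $\pi$ is then $(-1)^nI$, and $\lambda_n^+=\lambda_n^-=\mu_n$. If $d$ is even, this applies to all large odd $n$, so the criterion holds.

**(b)** Fix a parity. Restrict $n$ to a residue class modulo $2RS$ of that parity, chosen so that each odd member of $\{R,S\}$ divides $n$.

By (6), the terms of $\Sigma^+$ are a common factor times $\kappa_je^{\Pi_j(n)}(1+o(1))$. Here the $\kappa_j$ are nonzero constants, and $\Pi_j$ is the part of the exponent in (6) with $m<S/2$. If $S$ is odd, all $\kappa_j$ equal $1$. Otherwise $S\ge4$ and $a_1\ne0$, so the $\Pi_j$ are distinct. In either case, collecting equal $\Pi_j$ causes no cancellation.

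Keeping the terms with eventually largest $\operatorname{Re}\Pi_j$, we obtain
$$\frac{|\Sigma^+|}{E^+}=\Big|\sum_l\kappa_l'e^{i\phi_l(n)}\Big|+o(1).$$
The sum is nonempty, the $\kappa_l'$ are nonzero, and the $\phi_l$ are distinct real linear combinations of powers $n^\sigma$ with $0<\sigma<1$. The same holds for $\Sigma^-$.

The product of the two sums has the same form. It is nonempty, because the sum of the two eventually largest phases occurs only once. By Fejér's equidistribution theorem, $e^{i\phi(n)}$ has mean zero along our progression for every nonzero combination $\phi$ of such powers. So the product has positive mean square.

Hence $|\Sigma^+|\ge cE^+$ and $|\Sigma^-|\ge cE^-$ hold together for infinitely many $n$. By (6),
$$\log E^+=\frac nS\log\frac{e^2|c_S|}{4n^2}+o(n),$$
and similarly for $E^-$. Our hypothesis therefore gives $|\log(E^+/E^-)|\to\infty$.

Along those $n$, Theorem 4 gives $|\gamma_n|\asymp\sqrt{E^+E^-}$ and $|\mu_n-\tau_n|\asymp\max(E^+,E^-)$. The ratio in the criterion is unbounded. ∎
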